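\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\ascr}{\mathscr A}
\newcommand*{\mscr}{\mathscr M}
\newcommand*{\sfr}{\mathfrak S}
\newcommand*{\bor}{\mathfrak B(\mathbb R_+)}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\hsf}{\mathsf h}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\dz}[1]{\mathcal D(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}

\begin{document}
\title[A characterization of subnormal composition operators]
{A Characterization of Unbounded Subnormal Composition Operators
in $L^2$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

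\begin{abstract}
Subnormality of a densely defined weighted composition operator
over an arbitrary $\sigma$-finite measure space is characterized
by an operator-valued consistency condition. Its scalar case is
the sufficient condition of Budzy\'nski, Jab{\l}o\'nski, Jung and
Stochel. The scalar condition is shown not to be necessary, and
the Borel symbols for which it is necessary, whatever the measure,
are completely determined. Among the directed graphs formed by one
circuit and one infinite branch, necessity holds exactly for
circuits of length $1$ and $2$. Lambert's moment characterization
of subnormality is extended to unbounded composition operators
with invertible symbols. A subnormal composition operator induced
by a non-normal matrix is exhibited.
\end{abstract}
\maketitle

\section{PRELIMINARIES}
\subsection{Introduction}
Lambert \cite{Lam} proved that a bounded composition operator
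$C_\phi$ in $L^2(\mu)$ is subnormal precisely when the
Radon-Nikodym derivatives $\{\hsf_{\phi^n}(x)\}_{n=0}^\infty$ form
a Stieltjes moment sequence for almost every $x$. For unbounded
operators this condition does not even imply hyponormality (cf.\
\cite{JJS,BJJS17,BJJS26}). A substitute was found by Budzy\'nski,
Jab{\l}o\'nski, Jung and Stochel \cite[Theorem 9]{BJJS15}: a
densely defined $C_\phi$ is subnormal if some measurable family of
probability measures satisfies the consistency condition, which is
recalled in \eqref{cc} below. This criterion was later carried
over to weighted composition operators \cite{BJJS18} and to
certain operator weights \cite{BDP}.

In the unbounded case these are sufficient conditions. The
converse of the criterion is known for bounded operators, for
quasinormal operators, for bilateral weighted shifts and for some
special trees (cf.\ \cite{BJJS15}). Let $\mathscr G_{1,\kappa}$ be
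the directed graph made of a circuit of length $\kappa+1$ and one
infinite branch. The recent result \cite[Theorem 1.2]{BJJS26},
together with \cite[Proposition 4.3.4]{BJJS17}, gives the converse
over $\mathscr G_{1,0}$. To our knowledge, no subnormal
composition operator violating the consistency condition has been
found so far.

In this paper we replace the criterion by an equivalence. A
densely defined weighted composition operator is subnormal if and
only if it admits a consistent semispectral measure on $\rbb_+$
that commutes with the multiplications by tail measurable
functions (cf.\ Theorem \ref{main}). The condition \eqref{cc} is
the case in which the values of this measure are multiplication
operators. Over a discrete space, the new condition involves a
positive matrix of measures, and \eqref{cc} asks this matrix to be
diagonal (cf.\ Corollary \ref{discrete}).

The off-diagonal entries cannot be dispensed with: the converse of
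\cite[Theorem 9]{BJJS15} is false (cf.\ Theorem \ref{tree}). We
then find exactly where it is true. For a Borel transformation
$\phi$ of a standard Borel space, discard the points that have no
infinite backward orbit. The converse holds for all $\sigma$-finite
measures if and only if each component of the remaining graph is a
two-sided line, a circuit, $\mathscr G_{1,0}$ or
$\mathscr G_{1,1}$ (cf.\ Theorem \ref{class}). For invertible
symbols, and for a somewhat wider class, we show that Lambert's
theorem holds without boundedness (cf.\ Theorem \ref{lambert}).

Characterizations of subnormality by semispectral measures on
$\cbb$ go back to Bishop \cite{Bis} and Foia\c{s} \cite{Foi}. Our
starting point, Lemma \ref{embry}, is a radial variant of them and
an unbounded form of Embry's construction \cite{Emb}. What is
specific to composition operators is the averaging argument that
adapts the semispectral measure to the symbol. Our counterexample
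plays an atom below $1$ against a dilated indeterminate measure; a
similar device serves in \cite{BJJS26} to produce non-hyponormal
operators.

The paper has three parts. The rest of the first one collects
known facts. The second contains the characterization and its
consequences, including the matrix example. The third is devoted
to the counterexample and to the classification of symbols.

\subsection{Prerequisites}
We write $\zbb_+$ and $\rbb_+$ for the nonnegative integers and
reals, $\bor$ for the Borel subsets of $\rbb_+$, and $\delta_t$
for the unit mass at $t$. If $m$ is a measure on $\rbb_+$, then
$t^nm$ denotes the measure $\sigma\mapsto\int_\sigma t^n\D m$.

A densely defined operator is {\em subnormal} if it has a normal
extension in a possibly larger Hilbert space. Orthogonal sums of
subnormal operators are subnormal. If $S$ is densely defined, $S'$
is subnormal and $JS\subseteq S'J$ for an isometry $J$, then $S$
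is subnormal. A closed densely defined operator $Q$ with polar
decomposition $V|Q|$ is {\em quasinormal} if $V|Q|\subseteq|Q|V$;
such operators are subnormal \cite[Theorem 2]{SS}. A {\em
semispectral measure} in a Hilbert space $\hh$ is a weakly
countably additive map $F$ from $\bor$ to the bounded positive
operators on $\hh$ with $F(\rbb_+)=I$. We put
$F_f(\sigma)=\is{F(\sigma)f}{f}$. We say that $F$ commutes with a
set of operators if every $F(\sigma)$ does.

Let $(X,\ascr,\mu)$ be a $\sigma$-finite measure space, let
$\phi\colon X\to X$ and $w\colon X\to\cbb$ be measurable, and set
$\mathrm d\mu_w=|w|^2\D\mu$. Assume that
$\mu_w\circ\phi^{-1}\ll\mu$, and denote the Radon-Nikodym
derivative by $\hsf_{\phi,w}$. The {\em weighted composition
operator} $C_{\phi,w}f=w\cdot(f\circ\phi)$ in $L^2(\mu)$ has
domain $L^2((1+\hsf_{\phi,w})\D\mu)$. It is densely defined if and
only if $\hsf_{\phi,w}<\infty$ a.e.\ (cf.\ \cite{BJJS18}). If
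$w\equiv1$, we drop $w$ from the notation and call $\phi$ {\em
nonsingular}. For densely defined $C_\phi$ we have
$0<\hsf_\phi\circ\phi<\infty$ a.e.\ and, by \cite[Proposition
3]{BJJS15},
\begin{align}\label{transport}
\int_X\frac{f\circ\phi}{\hsf_\phi\circ\phi}\D\mu
=\int_{\{\hsf_\phi>0\}}f\D\mu
\quad\text{for all measurable }f\Ge0.
\end{align}
If $C_\phi$ is subnormal, then $\hsf_\phi>0$ a.e.\
\cite[Proposition 6.2 and Corollary 6.3]{BJJS14}.

A {\em measurable family} is a map $P\colon X\times\bor\to[0,1]$
such that each $P(x,\cdot)$ is a probability measure and each
$P(\cdot,\sigma)$ is $\ascr$-measurable. It satisfies the {\em
consistency condition} if
\begin{align}\tag{CC}\label{cc}
\int_{\phi^{-1}(\varDelta)}P(x,\sigma)\D\mu_w(x)
=\int_\varDelta\int_\sigma t\,P(x,\mathrm dt)\D\mu(x),
\quad\varDelta\in\ascr,\ \sigma\in\bor.
\end{align}
For $w\equiv1$ this is the integrated form of the condition
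(CC$^{-1}$) of \cite{BJJS15}. The hypothesis of \cite[Theorem
9]{BJJS15} is equivalent to the existence of such a $P$, because
the parameter space allowed there can be transported to $\rbb_+$
by the function $\zeta$ of that theorem.

By the Stieltjes theorem \cite[Theorem 6.2.5]{BCR} and a
translation, a linear functional $L$ on $\rbb[t]$ is given by a
positive measure on $[a,\infty)$ if and only if $L(q^2)\Ge0$ and
$L((t-a)q^2)\Ge0$ for all $q\in\rbb[t]$. We also use three facts
about standard Borel spaces. A Borel map with countable fibers
sends Borel sets to Borel sets (Lusin-Novikov \cite[Theorem
18.10]{Kec}). Analytic sets are universally measurable
\cite[Theorem 21.10]{Kec}. A Borel subset of a product of two
Polish spaces with compact vertical sections has a Borel
projection and a Borel selector (Arsenin-Kunugui \cite[Theorem
18.18]{Kec}).

\begin{lem}\label{select}
Let $a\Ge0$ and let $\gamma_n\colon X\to\rbb$, $n\in\zbb_+$, be
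measurable. Suppose that for a.e.\ $x$ the numbers $\gamma_n(x)$
are the moments of a probability measure on $[a,\infty)$. Then
there is a measurable family $P$ such that $P(x,\cdot)$ is such a
measure for a.e.\ $x$.
\end{lem}
\begin{proof}
Let $Y$ be the Polish space of probability measures on
$[a,\infty)$ with the weak topology. The set of pairs
$(\gamma,\nu)\in\rbb^{\zbb_+}\times Y$ such that
$\int t^n\D\nu=\gamma_n$ for all $n$ is Borel. Its section over
any $\gamma$ is tight by Markov's inequality and closed by uniform
integrability, so it is compact. Compose a Borel selector with
$x\mapsto\{\gamma_n(x)\}_{n=0}^\infty$, and put
$P(x,\cdot)=\delta_a$ where the composition is undefined.
\end{proof}

\section{AN OPERATOR CONSISTENCY TECHNIQUE}
\subsection{Consistent semispectral measures}
In this section $S$ is any densely defined operator in $\hh$. A
pair $(F,G)$ of semispectral measures in $\hh$ is called {\em
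$S$-consistent} if
\begin{align}\tag{OCC}\label{occ}
\is{G(\sigma)Sf}{Sf}=\int_\sigma t\,\is{F(\mathrm dt)f}{f},
\quad f\in\dz S,\ \sigma\in\bor.
\end{align}
A sequence $\{F_n\}_{n=0}^\infty$ is $S$-consistent if every pair
$(F_n,F_{n+1})$ is. A single $F$ is $S$-consistent if $(F,F)$ is.

\begin{lem}\label{embry}
$S$ is subnormal if and only if there is an $S$-consistent
semispectral measure.
\end{lem}
\begin{proof}
Let $N$ be a normal extension of $S$ and let $E$ be the spectral
measure of $N^*N$. For $f\in\dz S$ we have
$\|E(\sigma)Nf\|^2=\int_\sigma t\D E_f$. Hence the compression of
$E$ to $\hh$ is $S$-consistent.

Conversely, let $F$ be $S$-consistent. By Naimark's theorem, $F$
is the compression of a spectral measure $E$ in a space
$\kk\supseteq\hh$ spanned by the vectors $E(\sigma)f$, $f\in\hh$.
Set $D=\int\sqrt t\D E$. By \eqref{occ} and polarization,
$\dz S\subseteq\dz D$ and
\begin{align*}
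\is{E(\sigma)Sf}{E(\sigma')Sg}=\is{E(\sigma)Df}{E(\sigma')Dg},
\quad f,g\in\dz S,\ \sigma,\sigma'\in\bor.
\end{align*}
The closed span $\kk_1$ of the vectors $E(\sigma)Df$ reduces $E$.
It contains $E(\sigma)f$ whenever $f\in\dz S$ and
$\sigma\subseteq[1/n,n]$ for some $n$. Thus
$\kk_1=E((0,\infty))\kk$, which is the closure of the range of
$D$. The displayed identity gives a partial isometry $V$ with
initial space $\kk_1$ such that $VE(\sigma)Df=E(\sigma)Sf$. It
commutes with $E$, so $VD\subseteq DV$. Therefore $VD$ is a
quasinormal extension of $S$.
\end{proof}

Let $\sfr$ be the convex set of all semispectral measures $F$ such
that $\int t\D F_f\Le\|Sf\|^2$ for every $f\in\dz S$. It contains
all the terms of any $S$-consistent sequence. We identify $F$ with
the linear map $C_c(\rbb_+)\ni u\mapsto\int u\D F$, and give
$\sfr$ the topology of pointwise weak operator convergence. This
topology is Hausdorff and locally convex.

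\begin{lem}\label{compact}
The set $\sfr$ is compact. The $S$-consistent pairs in
$\sfr\times\sfr$ form a closed convex set, and so do the members
of $\sfr$ that commute with a given set of bounded operators.
\end{lem}
\begin{proof}
By Tychonoff's theorem, every net in $\sfr$ has a subnet
converging to a positive linear map of norm at most $1$. By the
Riesz representation theorem, the limit is given by a positive
operator measure $F$ with $F(\rbb_+)\Le I$. Let $f\in\dz S$,
$r>0$, and let $u\in C_c(\rbb_+)$ satisfy
$\chi_{[0,r]}\Le u\Le1$. The inequalities
\begin{align*}
\int u\D F_f\Ge\|f\|^2-r^{-1}\|Sf\|^2,\qquad
\int t\,u(t)\D F_f(t)\Le\|Sf\|^2
\end{align*}
hold along the net, hence in the limit. Letting $r\to\infty$ and
using the density of $\dz S$, we get $F(\rbb_+)=I$ and $F\in\sfr$.

The condition \eqref{occ} says that
$\int u\D G_{Sf}=\int t\,u(t)\D F_f(t)$ for all $u\in C_c(\rbb_+)$
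and $f\in\dz S$. Likewise, $F$ commutes with a bounded operator if
and only if all $\int u\D F$ do. Both conditions are closed and
affine.
\end{proof}

\begin{lem}\label{cesaro}
If $\{F_n\}_{n=0}^\infty$ is $S$-consistent, then there is an
$S$-consistent $F$ that commutes with every bounded operator
commuting with all the $F_n$.
\end{lem}
\begin{proof}
Put $G_k=\frac1k\sum_{n=0}^{k-1}F_n$ and
$G_k'=\frac1k\sum_{n=1}^{k}F_n$. The pair $(G_k,G_k')$ is
$S$-consistent, and
$\|\int u\D G_k-\int u\D G_k'\|\Le2\|u\|_\infty/k$. By Lemma
\ref{compact}, any cluster point $F$ of $\{G_k\}$ has the required
properties.
\end{proof}

\subsection{The general case}
Now let $S=C_{\phi,w}$ be densely defined. Write $M_g$ for the
operator of multiplication by $g$ in $L^2(\mu)$, and set
\begin{align*}
\mscr_n=\{M_{g\circ\phi^n}\colon g\colon X\to\cbb
\text{ is bounded and measurable}\},\qquad
\mscr_\infty=\bigcap_{n=0}^\infty\mscr_n.
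\end{align*}
A measurable family $P$ defines the semispectral measure
$F^P(\sigma)=M_{P(\cdot,\sigma)}$.

\begin{lem}\label{scalar}
A semispectral measure in $L^2(\mu)$ commutes with $\mscr_0$ if
and only if it equals $F^P$ for a measurable family $P$. A pair
$(F^P,F^Q)$ is $S$-consistent if and only if
\begin{align}\label{pair}
\int_{\phi^{-1}(\varDelta)}Q(x,\sigma)\D\mu_w(x)
=\int_\varDelta\int_\sigma t\,P(x,\mathrm dt)\D\mu(x),
\quad\varDelta\in\ascr,\ \sigma\in\bor.
\end{align}
In particular, $F^P$ is $S$-consistent if and only if $P$
satisfies \eqref{cc}.
\end{lem}
\begin{proof}
Suppose $F$ commutes with $\mscr_0$. This algebra is maximal
abelian, so $F([0,r])=M_{g_r}$ for rational $r\Ge0$. Outside one
null set, $r\mapsto g_r(x)\in[0,1]$ is nondecreasing, is right
continuous on the rationals and tends to $1$. It therefore defines
a probability measure $P(x,\cdot)$. Put $P(x,\cdot)=\delta_1$ on
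the null set. By Dynkin's lemma, $P$ is a measurable family and
$F=F^P$. The reverse implication is clear.

Fix $\sigma$. The two sides of \eqref{pair} are measures
$\nu_1,\nu_2\ll\mu$ in the variable $\varDelta$. For the pair
$(F^P,F^Q)$, the condition \eqref{occ} reads
$\int|f|^2\D\nu_1=\int|f|^2\D\nu_2$, $f\in\dz S$. This is
equivalent to $\nu_1=\nu_2$, since $\chi_\varDelta\in\dz S$
whenever $\mu(\varDelta)<\infty$ and $\hsf_{\phi,w}$ is bounded on
$\varDelta$.
\end{proof}

We can now state the characterization. In view of Lemma
\ref{scalar}, the criterion of \cite{BJJS15} is the implication
(iv)$\Rightarrow$(i) for $w\equiv1$ and $F$ commuting with the
whole of $\mscr_0$.

\begin{thm}\label{main}
Let $S=C_{\phi,w}$ be a densely defined weighted composition
operator over a $\sigma$-finite measure space. Then the following
conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $S$ is subnormal,
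\item[(ii)] there is an $S$-consistent sequence of semispectral
measures,
\item[(iii)] there is an $S$-consistent sequence
$\{F_n\}_{n=0}^\infty$ such that $F_n$ commutes with $\mscr_n$ for
every $n\in\zbb_+$,
\item[(iv)] there is an $S$-consistent semispectral measure $F$
that commutes with $\mscr_\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(i)
follow from Lemma \ref{embry}, and (iii)$\Rightarrow$(iv) follows
from Lemma \ref{cesaro}.

(ii)$\Rightarrow$(iii) By Lemma \ref{compact}, the $S$-consistent
sequences form a nonempty compact convex subset $\mathfrak K$ of
$\sfr^{\zbb_+}$. Let $g\colon X\to\cbb$ be measurable with
$|g|\equiv1$, and put $U_n=M_{g\circ\phi^n}$. Each $U_n$ is
unitary and preserves $\dz S$, and $SU_nf=U_{n+1}Sf$ for
$f\in\dz S$. If $\{F_n\}\in\mathfrak K$ and $f\in\dz S$, then
\begin{align*}
(U_{n+1}^*F_{n+1}U_{n+1})_{Sf}=(F_{n+1})_{SU_nf}
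=t\,(F_n)_{U_nf}=t\,(U_n^*F_nU_n)_f.
\end{align*}
Hence $\{F_n\}\mapsto\{U_n^*F_nU_n\}$ is a continuous affine
self-map of $\mathfrak K$. The maps obtained from different
functions $g$ commute. By the Markov-Kakutani theorem
\cite[Theorem V.10.1]{Con}, they have a common fixed point
$\{F_n\}$. Every bounded measurable function is a linear
combination of unimodular ones, so $F_n$ commutes with $\mscr_n$.
\end{proof}

If $\phi^{-1}(\ascr)=\ascr$, then $\mscr_\infty=\mscr_0$. Theorem
\ref{main} and Lemma \ref{scalar} thus give the following converse
to the scalar criterion.

\begin{cor}\label{inject}
Suppose $\phi^{-1}(\ascr)=\ascr$, as is the case when $\phi$ is
injective and bimeasurable. Then a densely defined $C_{\phi,w}$ is
subnormal if and only if some measurable family satisfies
\eqref{cc}.
\end{cor}

\subsection{The discrete case}
We abbreviate $\mu(\{x\})$ to $\mu(x)$ and $\chi_{\{x\}}$ to
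$\chi_x$.

\begin{cor}\label{discrete}
Let $X$ be countable, $\ascr=2^X$ and $0<\mu(x)<\infty$ for all
$x$. A densely defined $C_\phi$ is subnormal if and only if there
are complex Borel measures $m_{x,y}$ on $\rbb_+$, $x,y\in X$, such
that
\begin{enumerate}
\item[(a)] the matrix $[m_{x,y}(\sigma)]$ is positive semidefinite
for every $\sigma\in\bor$, $m_{x,x}(\rbb_+)=\mu(x)$, and
$m_{x,y}(\rbb_+)=0$ for $x\ne y$,
\item[(b)] $m_{x,y}=0$ unless $\phi^n(x)=\phi^n(y)$ for some
$n\in\zbb_+$,
\item[(c)] for all $x,y\in X$ and all bounded $\sigma\in\bor$,
\begin{align*}
\int_\sigma t\D m_{x,y}=\sum_{x'\in\phi^{-1}(\{x\})}\
\sum_{y'\in\phi^{-1}(\{y\})}m_{x',y'}(\sigma).
\end{align*}
\end{enumerate}
\end{cor}
\begin{proof}
The formula $m_{x,y}(\sigma)=\is{F(\sigma)\chi_x}{\chi_y}$ is a
bijection between semispectral measures and families satisfying
(a). Indeed, (a) gives $0\Le[m_{x,y}(\sigma)]\Le[m_{x,y}(\rbb_+)]$,
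so these matrices define contractions on $L^2(\mu)$. The iterated
sum in (c) converges to $\is{F(\sigma)C_\phi\chi_x}{C_\phi\chi_y}$.
Hence (c) is \eqref{occ} with $G=F$, for finitely supported $f$
and bounded $\sigma$. These functions form a core for $C_\phi$, so
by continuity and monotone convergence (c) is equivalent to the
$C_\phi$-consistency of $F$. Lemma \ref{embry} now gives
sufficiency.

For necessity, take $F$ as in Theorem \ref{main}(iv). The set
$[x]=\bigcup_n\phi^{-n}(\{\phi^n(x)\})$ equals
$\phi^{-k}([\phi^k(x)])$ for every $k$. Thus
$M_{\chi_{[x]}}\in\mscr_\infty$, which yields (b).
\end{proof}

\subsection{Lambert's condition}
The identity \eqref{centered} below is equivalent to the
invariance of all $\hsf_{\phi^n}$ under the conditional
expectation with respect to $\phi^{-1}(\ascr)$ \cite[Proposition
26]{BJJS15}. It therefore holds whenever $\phi^{-1}(\ascr)=\ascr$.
It also holds for the trees of \cite[Theorem 44]{BJJS15}, where
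the conclusion below was obtained by a direct computation.

\begin{thm}\label{lambert}
Suppose $C_\phi$ is densely defined and
\begin{align}\label{centered}
\hsf_{\phi^{n+1}}\circ\phi=(\hsf_\phi\circ\phi)\cdot\hsf_{\phi^n}
\quad\text{a.e.},\quad n\in\zbb_+.
\end{align}
Then the following conditions are equivalent{\em :}
\begin{enumerate}
\item[(i)] $C_\phi$ is subnormal,
\item[(ii)] $\{\hsf_{\phi^n}(x)\}_{n=0}^\infty$ is a Stieltjes
moment sequence for a.e.\ $x$,
\item[(iii)] some measurable family satisfies \eqref{cc}.
\end{enumerate}
\end{thm}
\begin{proof}
First, every $\hsf_{\phi^n}$ is finite a.e. Suppose this is so for
some $n$, and let $\varDelta=\{\hsf_{\phi^{n+1}}=\infty\}$. By
\eqref{centered}, $\phi^{-1}(\varDelta)$ is null. So is
$\phi^{-(n+1)}(\varDelta)$, and hence so is $\varDelta$.

(i)$\Rightarrow$(ii) (Cf.\ also \cite[Theorem 10.4]{BJJS14}.) Take
$\{F_n\}$ as in Theorem \ref{main}(iii). By Lemma \ref{scalar},
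$F_0=F^P$. Iterating \eqref{occ}, we get
$\int t^n\D(F_0)_f=\|C_\phi^nf\|^2$ for $f\in\dz{C_\phi^n}$. Let
$f=\chi_\varDelta$, where $\mu(\varDelta)<\infty$ and
$\hsf_\phi,\ldots,\hsf_{\phi^n}$ are bounded on $\varDelta$.
Varying $\varDelta$ shows that
$\int t^nP(x,\mathrm dt)=\hsf_{\phi^n}(x)$ a.e.

(ii)$\Rightarrow$(iii) By Lemma \ref{select}, there is a
measurable family $P_0$ whose moments are $\hsf_{\phi^n}$ a.e.
Given a family $P_k$ with this property, put
\begin{align*}
P_{k+1}(x,\sigma)=\frac1{\hsf_\phi(\phi(x))}
\int_\sigma t\,P_k(\phi(x),\mathrm dt).
\end{align*}
By nonsingularity and \eqref{centered}, the moments of
$P_{k+1}(x,\cdot)$ are again $\hsf_{\phi^n}(x)$ for a.e.\ $x$.
After a change on a null set, $P_{k+1}$ is thus a measurable
family. The first moment of $P_k$ vanishes a.e.\ on
$\{\hsf_\phi=0\}$, so \eqref{transport} gives \eqref{pair} for the
pair $(P_k,P_{k+1})$. Hence $\{F^{P_k}\}_{k=0}^\infty$ is
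$C_\phi$-consistent, and all its terms commute with $\mscr_0$.
Lemmas \ref{cesaro} and \ref{scalar} yield (iii).

(iii)$\Rightarrow$(i) Apply Lemmas \ref{scalar} and \ref{embry}.
\end{proof}

\begin{exa}
Let $\gamma$ be a nonconstant entire function with nonnegative
Taylor coefficients, let $\mu=\gamma(\|x\|^2)\D x$ on $\rbb^d$
with the Euclidean norm, and let $A$ be an invertible real matrix.
A change of variables gives
$\hsf_{A^n}(x)=|\det A|^{-n}\gamma(\|A^{-n}x\|^2)/\gamma(\|x\|^2)$
for $x\neq0$. By Theorem \ref{lambert}, $C_A$ is subnormal if and
only if $\{\gamma(\|A^{-n}x\|^2)\}_{n=0}^\infty$ is a Stieltjes
moment sequence for a.e.\ $x$.

Take $d=2$, $\gamma=\exp$ and $A(x_1,x_2)=(x_1-x_2,x_2)$. Then
$\hsf_{A^n}(x)=\exp(2nx_1x_2+n^2x_2^2)$. This is the $n$th moment
of $\exp(2x_1x_2+\sqrt2\,x_2Z)$, where $Z$ is a standard Gaussian
variable. So $C_A$ is subnormal although $A$ is not normal. This
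gives a negative answer to the question posed just before
\cite[Theorem 32]{BJJS15}. The fact that
$\{\exp\|T^nx\|^2\}_{n=0}^\infty$ can be positive definite for all
$x$ with $T$ not subnormal is due to Stochel \cite[Example
5.4]{Sto}.
\end{exa}

\section{NECESSITY OF THE CONSISTENCY CONDITION}
\subsection{A tree with one branching vertex}
From now on $w\equiv1$. We begin with an inequality forced by
\eqref{cc}.

\begin{lem}\label{obstr}
Suppose that one-point sets are measurable and that some
measurable family $P$ satisfies \eqref{cc}. If
$\sup_n\mu(\phi^n(x))<\infty$, then
$\mu(\phi^{-1}(\{x\}))\Ge\mu(x)$.
\end{lem}
\begin{proof}
Put $m_n=\mu(\phi^n(x))P(\phi^n(x),\cdot)$. Applying \eqref{cc} to
$\varDelta=\{\phi^{n+1}(x)\}$, we get $m_n\Le t\,m_{n+1}$. For
$0<r<1$ it follows that
$m_0([0,r])\Le r^n\mu(\phi^n(x))\to0$. So $m_0$ is concentrated on
$[1,\infty)$, and \eqref{cc} gives
$\mu(\phi^{-1}(\{x\}))=\int t\D m_0\Ge\mu(x)$.
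\end{proof}

Let $W$ consist of distinct points $a_n,b_n$ ($n\Ge0$) and $c_n$
($n\Ge1$). Define $\psi\colon W\to W$ by
\begin{align*}
\psi(a_{n+1})=a_n,\quad\psi(b_{n+1})=b_n,\quad
\psi(a_0)=\psi(b_0)=c_1,\quad\psi(c_n)=c_{n+1}.
\end{align*}
This is the rootless directed tree with one branching vertex and
two branches.

\begin{thm}\label{tree}
There is a measure $\theta$ on $W$ with finite positive point
masses such that $C_\psi$ is subnormal in $L^2(\theta)$ and
\begin{align}\label{small}
\theta(a_1)+\sum_{n\Ge2}\theta(c_n)<1<\theta(a_0).
\end{align}
No measurable family satisfies \eqref{cc} for this operator.
\end{thm}
\begin{proof}
Consider the entire function
\begin{align*}
\varPi(z)=\prod_{j=1}^\infty\frac{1-2^{-j}z}{1-2^{-j}}
=\sum_{k=0}^\infty\beta_kz^k.
\end{align*}
Its coefficients are real, $\varPi(1)=1$, and $\varPi(2^n)=0$ for
$n\Ge1$. The numbers $s_n=\sum_k|\beta_k|2^{kn}$ are finite. Fix
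$R>\max\{2,(s_1+8s_0)^2\}$ and set
\begin{align*}
\alpha=R^{-3/2},\qquad\tau=\sum_{k=0}^\infty\beta_k\delta_{2^kR}.
\end{align*}
The signed measure $\tau$ is carried by $[R,\infty)$. For
$n\in\zbb_+$ we have $\int t^n\D|\tau|=R^ns_n$ and
$\int t^n\D\tau=R^n\varPi(2^n)$. In particular, all moments of
$\tau-\delta_0$ vanish. Put $\nu=(\alpha+\alpha^{-1})|\tau|+2\tau$.
Then $\nu\ne0$ and $0\Le\nu\Le4\alpha^{-1}|\tau|$. Define
\begin{gather*}
\begin{bmatrix}m_{a_n,a_n}&m_{a_n,b_n}\\
m_{b_n,a_n}&m_{b_n,b_n}\end{bmatrix}
=t^n\begin{bmatrix}\delta_0+\alpha|\tau|&\tau-\delta_0\\
\tau-\delta_0&\delta_0+\alpha^{-1}|\tau|\end{bmatrix},
\quad n\Ge0,\\
m_{c_n,c_n}=t^{-n}\nu,\quad n\Ge1.
\end{gather*}
Let all the other $m_{x,y}$ be zero, and set
$\theta(x)=m_{x,x}(\rbb_+)\in(0,\infty)$. The fibers of $\psi$ are
finite, so $C_\psi$ is densely defined.

We check the conditions of Corollary \ref{discrete}. The matrix
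for $n=0$ is the sum of
\begin{align*}
\begin{bmatrix}\delta_0&-\delta_0\\-\delta_0&\delta_0\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}\alpha|\tau|&\tau\\\tau&\alpha^{-1}|\tau|\end{bmatrix},
\end{align*}
both of which are positive semidefinite on every Borel set. The
off-diagonal measures $t^n(\tau-\delta_0)$ have total mass zero.
This proves (a), and (b) is evident. Condition (c) for $x=y=c_1$
holds because the four entries of the matrix for $n=0$ add up to
$\nu$. For all the other pairs it is immediate from the
definition. Hence $C_\psi$ is subnormal.

Finally, $\theta(a_0)=1+\alpha s_0$, $\theta(a_1)=s_1R^{-1/2}$ and
$\theta(c_n)\Le4s_0R^{3/2-n}$. The left-hand side of \eqref{small}
is therefore at most $(s_1+8s_0)R^{-1/2}<1$. Lemma \ref{obstr}
with $x=a_0$ gives the last assertion.
\end{proof}

\subsection{The classification of symbols}
Let $\phi$ be a self-map of a set $X$. Two points $x,y$ lie in the
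same {\em component} if $\phi^j(x)=\phi^k(y)$ for some
$j,k\in\zbb_+$. The {\em forward orbit} of $x$ is the set
$\{\phi^n(x)\colon n\in\zbb_+\}$. A {\em backward orbit} of $x$ is
a sequence $\{x_n\}_{n=0}^\infty$ with $x_0=x$ and
$\phi(x_{n+1})=x_n$. Let $X^\circ$ be the set of points that have
a backward orbit. Then $\phi(X^\circ)=X^\circ$, and $X^\circ=X$ if
$\phi$ is surjective. For $p\Ge1$ define
$\phi_p\colon\zbb_+\to\zbb_+$ by
\begin{align*}
\phi_p(0)=p-1,\qquad\phi_p(n)=n-1\quad(n\Ge1).
\end{align*}
Its graph is $\mathscr G_{1,p-1}$. We call a self-map {\em
elementary} if its restriction to each component is conjugate to
one of the following: the translation $n\mapsto n-1$ of $\zbb$, a
cyclic permutation of a finite set, $\phi_1$, or $\phi_2$.

\begin{thm}\label{class}
Let $\phi$ be a Borel transformation of a standard Borel space
$X$. Then the following conditions are equivalent{\em :}
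\begin{enumerate}
\item[(i)] for every $\sigma$-finite Borel measure $\mu$ such that
$\phi$ is nonsingular and $C_\phi$ is subnormal in $L^2(\mu)$,
some measurable family satisfies \eqref{cc},
\item[(ii)] $\phi|_{X^\circ}$ is elementary.
\end{enumerate}
Moreover, if $X$ is countable and $\phi$ is surjective and not
elementary, then {\em (i)} fails for a measure with $\mu(x)>0$ for
all $x\in X$.
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) Suppose (ii) fails, and let $Y$ be a
component of $\phi|_{X^\circ}$ of none of the four types. We will
transport the measure of Theorem \ref{tree} to $Y$.

{\em Step} 1. There are backward orbits $\{x_n\}$ and $\{y_n\}$ in
$Y$ with $\phi(x_0)=\phi(y_0)$, whose terms are nonperiodic for
large $n$, such that
\begin{align}\label{config}
x_0\notin\{x_n\colon n\Ge1\}\cup\{y_n\colon n\Ge0\}
\cup\{\phi(x_0),\phi^2(x_0)\}.
\end{align}

Suppose first that a nonperiodic point has two distinct preimages
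$x_0,y_0\in Y$. Take any backward orbits of them. All their terms
are nonperiodic, and a failure of \eqref{config} would make
$\phi(x_0)$ periodic.

Otherwise, every nonperiodic point of $Y$ has exactly one preimage
in $Y$. Since $Y$ is neither a line nor a circuit, it consists of
one circuit and a nonempty family of disjoint infinite branches
attached to it. If there are at least two branches, let $\{x_n\}$
list one of them, so that $\phi(x_0)$ is on the circuit. Let
$\{y_n\}$ start at the periodic preimage of $\phi(x_0)$, run
backwards along the circuit, and leave it by another branch. Then
\eqref{config} holds. If there is only one branch, then we may
identify $\phi|_Y$ with $\phi_p$ for some $p\Ge3$. In this case
take $x_n=n$ and $y_n=p+n$.

{\em Step} 2. We record the following fact.
\begin{align}\label{finite}
\begin{minipage}{0.82\textwidth}
If $\{z_n\}$ is a backward orbit whose terms are nonperiodic for
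large $n$, and $O$ is a forward orbit, then $z_n\in O$ for only
finitely many $n$.
\end{minipage}
\end{align}
Otherwise, with $O$ the forward orbit of $z$, there are a
nonperiodic $z_m=\phi^j(z)$ and a term $z_n=\phi^i(z)$ with
$n>m+j$. Then $z_m=\phi^{i+n-m-j}(z_m)$, a contradiction.

Define $\pi\colon W\to X$ by $\pi(a_n)=x_n$, $\pi(b_n)=y_n$ and
$\pi(c_n)=\phi^n(x_0)$. Then $\pi\circ\psi=\phi\circ\pi$. Put
$\mu=\theta\circ\pi^{-1}$. Since $\sum_n\theta(c_n)<\infty$,
\eqref{finite} shows that $\mu(O)$ and $\mu(\phi^{-1}(O))$ are
finite for every forward orbit $O$. The atoms of $\mu$ are the
points of the countable set $\pi(W)$, which carries $\mu$ and is
mapped into itself by $\phi$. Hence $\mu$ is $\sigma$-finite,
$\phi$ is nonsingular and $C_\phi$ is densely defined. The
isometry $Jf=f\circ\pi$ from $L^2(\mu)$ to $L^2(\theta)$ satisfies
$JC_\phi\subseteq C_\psi J$, so $C_\phi$ is subnormal.

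By \eqref{config},
$\pi^{-1}(\{x_0\})\subseteq\{a_0\}\cup\{c_n\colon n\Ge3\}$. Thus
\eqref{small} gives
\begin{align}\label{violate}
\mu(\phi^{-1}(\{x_0\}))\Le\theta(a_1)+\sum_{n\Ge2}\theta(c_n)
<1<\mu(x_0).
\end{align}
By Lemma \ref{obstr}, no measurable family satisfies \eqref{cc}.
So (i) fails.

{\em Step} 3. We prove the ``moreover'' part. For periodic
$z\in X$, let $\omega_z$ be the counting measure of its circuit.
For nonperiodic $z$, choose $\{z_n\}_{n\in\zbb}$ with $z_0=z$ and
$\phi(z_{n+1})=z_n$, and let
$\omega_z=\sum_{n\in\zbb}2^n\delta_{z_n}$. By \eqref{finite},
$\omega_z$ is finite on forward orbits. Also,
$\omega_z\circ\phi^{-1}$ equals $\omega_z$ or $2\omega_z$. So
$C_\phi$ is a multiple of an isometry in $L^2(\omega_z)$.

There are only countably many forward orbits. We can therefore
choose $\varepsilon_z>0$ so small that
$\mu'=\mu+\sum_z\varepsilon_z\omega_z$ is finite on each of them
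and $\mu'(\phi^{-1}(\{x_0\}))<1$. Then $\mu'$ has positive point
masses, and $\mu'\circ\phi^{-1}\Le\mu\circ\phi^{-1}+2\mu'$ has
finite point masses. The diagonal embedding of $L^2(\mu')$ into
$L^2(\mu)\oplus\bigoplus_zL^2(\varepsilon_z\omega_z)$ shows that
$C_\phi$ is subnormal in $L^2(\mu')$. By \eqref{violate} and Lemma
\ref{obstr}, \eqref{cc} cannot hold for $\mu'$.

\smallskip
(ii)$\Rightarrow$(i) Let $\mu\ne0$ be as in (i). Then
$0<\hsf_\phi<\infty$ a.e.

{\em Step} 4. We may assume that $\phi$ is elementary on all of
$X$.

Take a probability measure $\lambda_0$ equivalent to $\mu$, and
define recursively
\begin{align*}
\mathrm d\lambda_{n+1}=
\Big(\frac1{\hsf_\phi}\frac{\mathrm d\lambda_n}{\mathrm d\mu}\Big)
\circ\phi\ \mathrm d\mu.
\end{align*}
By \eqref{transport}, $\lambda_{n+1}\circ\phi^{-1}=\lambda_n$.
Kolmogorov's extension theorem gives a probability measure on the
Borel set of backward orbits in $X^{\zbb_+}$ whose zeroth marginal
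is $\lambda_0$. The projection of that set is $X^\circ$. Hence
$X^\circ$ is analytic and contains a conull Borel set $Y_0$.

The set $Y_1=\bigcap_{n\Ge0}\phi^{-n}(Y_0)$ is Borel and conull,
$\phi(Y_1)\subseteq Y_1$, and $\phi|_{Y_1}$ is at most two-to-one.
The decreasing sets $\phi^n(Y_1)$ are Borel by the Lusin-Novikov
theorem. They are conull by induction, because $\hsf_\phi>0$ a.e.\
and $\phi^{-1}(X\setminus\phi(Z))\subseteq X\setminus Z$ for every
set $Z$. Since the fibers of $\phi|_{Y_1}$ are finite, the
intersection $Y_2$ of these sets satisfies $\phi(Y_2)=Y_2$. If
$Y_2$ meets a component of $\phi|_{X^\circ}$, it therefore meets
it in the whole component or in its circuit. So $\phi|_{Y_2}$ is
elementary, and we replace $X$ by $Y_2$.

{\em Step} 5. We separate the types of components.

Let $Z$ be the Borel set of nonperiodic points. For $p=1,2$, let
$B_p$ be the set of points $x$ of least period $p$ with
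$\phi(x)\in\phi(Z)$. This set is Borel. It consists of the points
labeled $0$ in the components of type $\phi_p$. Put
$X_p=\bigcup_{n\Ge0}\phi^{-n}(B_p)$ and
$X_0=X\setminus(X_1\cup X_2)$. These sets are Borel and satisfy
$\phi^{-1}(X_j)=X_j$. The corresponding subspaces reduce $C_\phi$,
so it suffices to find a family satisfying \eqref{cc} on each
$X_j$.

On $X_0$ the map $\phi$ is a Borel bijection, hence bimeasurable,
and Corollary \ref{inject} applies. For $x\in X_p$, $p=1,2$, let
$n(x)$ be the least $n$ with $\phi^n(x)\in B_p$. The map
$x\mapsto(\phi^{n(x)}(x),n(x))$ is a Borel isomorphism of $X_p$
onto $B_p\times\zbb_+$. We may thus assume that
\begin{align*}
X=B\times\zbb_+,\qquad\phi(b,n)=(b,\phi_p(n)),\qquad p\in\{1,2\}.
\end{align*}

{\em Step} 6. We find representing measures on $[1,\infty)$.

Put $\mu_n(\varDelta)=\mu(\varDelta\times\{n\})$ for Borel
$\varDelta\subseteq B$. Nonsingularity gives $\mu_{n+1}\ll\mu_n$.
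Let $g_n=\mathrm d\mu_n/\mathrm d\mu_0$, chosen finite, with
$g_0=1$. Set
\begin{align*}
I_n=\{j\in\zbb_+\colon j\Le n,\ j\equiv n\ (\mathrm{mod}\ p)\},
\qquad\gamma_n=\sum_{j\in I_n}g_j.
\end{align*}
Then $\phi^{-n}(\varDelta\times\{0\})=\varDelta\times I_n$. Since
$p$ divides $2$, we have $I_n\subseteq I_{n+2}$. For $b\in B$,
define a linear functional $L_b$ on $\rbb[t]$ by
$L_b(t^n)=\gamma_n(b)$.

Fix $q\in\rbb[t]$ of degree $d$. Let $\varDelta$ be a Borel set
with $\mu_0(\varDelta)<\infty$ on which $g_0,\ldots,g_{2d+2}$ are
bounded. Then $f=\chi_{\varDelta\times\{0\}}$ belongs to
$\dz{C_\phi^{2d+2}}$. Let $\rho=\is{E(\cdot)f}{f}$, where $E$ is
the spectral measure on $\cbb$ of a normal extension of $C_\phi$.
We have
\begin{align*}
\int|z|^{2n}\D\rho&=\|C_\phi^nf\|^2
=\int_\varDelta\gamma_n\D\mu_0,&&0\Le n\Le2d+1,\\
\int z^2|z|^{2n}\D\rho&=\is{C_\phi^{n+2}f}{C_\phi^nf}
=\int_\varDelta\gamma_n\D\mu_0,&&0\Le n\Le2d.
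\end{align*}
Consequently,
\begin{align*}
\int_\varDelta L_b(q^2)\D\mu_0(b)&=\int q(|z|^2)^2\D\rho\Ge0,\\
\int_\varDelta L_b((t-1)q^2)\D\mu_0(b)
&=\int\big(|z|^2-\operatorname{Re}(z^2)\big)\,q(|z|^2)^2\D\rho\Ge0.
\end{align*}
Let $\varDelta$ vary, and let $q$ run over the polynomials with
rational coefficients. It follows that, for $\mu_0$-a.e.\ $b$,
$L_b(q^2)\Ge0$ and $L_b((t-1)q^2)\Ge0$ for all $q\in\rbb[t]$. By
the Stieltjes theorem and Lemma \ref{select}, there is a
measurable family $\{\vartheta_b\}_{b\in B}$ such that, for
$\mu_0$-a.e.\ $b$, the measure $\vartheta_b$ is concentrated on
$[1,\infty)$ and has moments $\gamma_n(b)$.

{\em Step} 7. We finish with the construction used for discrete
spaces in \cite[Proposition 4.3.4]{BJJS17}. For $b$ as above, put
\begin{align*}
m_{b,n}=\begin{cases}t^n\vartheta_b&\text{if }n<p,\\
(t^n-t^{n-p})\vartheta_b&\text{if }n\Ge p.\end{cases}
\end{align*}
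This is a positive measure of total mass $g_n(b)$, and
\begin{align}\label{rec}
t\,m_{b,n}=m_{b,n+1}\quad(n\ne p-1),\qquad
t\,m_{b,p-1}=m_{b,0}+m_{b,p}.
\end{align}
Set $P((b,n),\cdot)=m_{b,n}/g_n(b)$ if $g_n(b)>0$, and
$P((b,n),\cdot)=\delta_1$ on the remaining $\mu$-null set.
Integrating \eqref{rec} over $\varDelta$ with respect to $\mu_0$
gives \eqref{cc} for the sets $\varDelta\times\{n\}$. By countable
additivity, \eqref{cc} holds for all Borel subsets of $X$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCR} C. Berg, J. P. R. Christensen, P. Ressel, {\em
Harmonic Analysis on Semigroups}, Springer, 1984.

\bibitem{Bis} E. Bishop, Spectral theory for operators on a Banach
space, {\em Trans. Amer. Math. Soc.} {\bf 86} (1957), 414-445.

\bibitem{BDP} P. Budzy\'nski, P. Dymek, A. P{\l}aneta, Quasinormal
extensions of subnormal operator-weighted composition operators in
$\ell^2$-spaces, arXiv:1606.02476.

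\bibitem{BJJS14} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, On unbounded composition operators in $L^2$-spaces,
{\em Ann. Mat. Pura Appl.} {\bf 193} (2014), 663-688.

\bibitem{BJJS15} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, Unbounded subnormal composition operators in
$L^2$-spaces, {\em J. Funct. Anal.} {\bf 269} (2015), 2110-2164;
arXiv:1303.6486.

\bibitem{BJJS17} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, Subnormality of unbounded composition operators over
one-circuit directed graphs: exotic examples, {\em Adv. Math.}
{\bf 310} (2017), 484-556.

\bibitem{BJJS18} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, {\em Unbounded Weighted Composition Operators in
$L^2$-Spaces}, Lecture Notes in Math. 2209, Springer, 2018.

\bibitem{BJJS26} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, Solutions to the ``moment property implies
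subnormality'' and injectivity problems for composition operators
on one-circuit graphs, arXiv:2609.31173.

\bibitem{Con} J. B. Conway, {\em A Course in Functional Analysis},
2nd ed., Springer, 1990.

\bibitem{Emb} M. R. Embry, A generalization of the Halmos-Bram
criterion for subnormality, {\em Acta Sci. Math. (Szeged)} {\bf
35} (1973), 61-64.

\bibitem{Foi} C. Foia\c{s}, D\'ecompositions en op\'erateurs et
vecteurs propres. I, {\em Rev. Roumaine Math. Pures Appl.} {\bf 7}
(1962), 241-282.

\bibitem{JJS} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, A
non-hyponormal operator generating Stieltjes moment sequences,
{\em J. Funct. Anal.} {\bf 262} (2012), 3946-3980.

\bibitem{Kec} A. S. Kechris, {\em Classical Descriptive Set
Theory}, Springer, 1995.

\bibitem{Lam} A. Lambert, Subnormal composition operators, {\em
Proc. Amer. Math. Soc.} {\bf 103} (1988), 750-754.

\bibitem{Sto} J. Stochel, Characterizations of subnormal
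operators, {\em Studia Math.} {\bf 97} (1991), 227-238.

\bibitem{SS} J. Stochel, F. H. Szafraniec, On normal extensions of
unbounded operators. II, {\em Acta Sci. Math. (Szeged)} {\bf 53}
(1989), 153-177.
\end{thebibliography}
\end{document}
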